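\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\CM}{C^{\mathcal M}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\kdim}{\ensuremath{\mathcal{K}\text{-dim }}}
\newcommand{\ve}{\varepsilon}
\newcommand{\entropy}{\ensuremath{\mathscr{H}_{\ve}}}

\begin{document}
\title{A Denjoy--Carleman Criterion for Pluripolarity of Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}
\label{sec:introduction}

A subset of $\bbC^n$ is \emph{pluripolar} if it lies in the $-\infty$
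locus of a plurisubharmonic function that is not identically
$-\infty$. We determine exactly how much smoothness forces a nowhere
generic manifold to be pluripolar. The \emph{rank} of a real
submanifold $S\subset\bbC^n$ at a point $x$ is the complex dimension of
$T_xS+iT_xS$. The manifold is \emph{generic} at $x$ if the rank is $n$.
It is a \emph{CR manifold} if the rank is constant, and it is
\emph{totally real} if the rank is everywhere $\dim S$.

Smooth generic manifolds are not pluripolar, by a theorem of S.~Pinchuk
\cite{Pinchuk}. E.~Bedford \cite{Bedford} proved that nowhere generic
real-analytic manifolds are pluripolar, while K.~Diederich and
J.~E.~Forn\ae ss \cite{DF} constructed a non-pluripolar $C^\infty$ curve
in $\bbC^2$.

Between these two degrees of smoothness several sufficient conditions
are known. D.~Coman, N.~Levenberg and E.~A.~Poletsky \cite{CLP} proved
that a graph over the circle in $\bbC^n$ is pluripolar if its $k$-th
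derivatives are bounded by $(o(k^n))^k$. They also treated graphs of
quasianalytic functions, and S.~Imomkulov and Z.~Ibragimov \cite{II}
extended that result to tori. O.~Eroshkin \cite{Eroshkin} proved that
compact subsets of an $m$-dimensional totally real manifold of Gevrey
class $G^s$ have Kolmogorov dimension at most $ms$. He deduced that such
a manifold is pluripolar when $ms<n$. We know of no earlier result at
the endpoint $ms=n$, and of no earlier example of a non-pluripolar
nowhere generic manifold in any class $G^s$.

Let $\CM$ be the Denjoy--Carleman class of a weight sequence
$\mathcal M=(M_k)$. The standard assumptions on $\mathcal M$ are recalled
in Section \ref{sec:classes}; the class $G^s$ corresponds to
$M_k=(k!)^s$. Our main result is the following.

\begin{theorem}
  \label{thm:main}
  Let $1\le m\le 2n-3$ and $r=\min(m,n-1)$. All nowhere generic
  $m$-dimensional submanifolds of $\bbC^n$ of class $\CM$ are pluripolar
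  if and only if
  \begin{equation}
    \label{eq:series}
    \sum_{k=1}^\infty\left(\frac{M_{k-1}}{M_k}\right)^{r/n}=\infty\;.
  \end{equation}
  In particular, this holds for the class $G^s$ if and only if $rs\le n$.
\end{theorem}

Every manifold of dimension $m<n$ is nowhere generic, so in that range
there is no geometric hypothesis at all. The dimensions $m\ge 2n-2$ are
trivial: there a nowhere generic manifold is a complex hypersurface.
Thus Bedford's theorem holds in $\CM$ precisely when \eqref{eq:series}
holds with $r=n-1$, and in $G^s$ precisely when $s\le n/(n-1)$.

The next two theorems show that \eqref{eq:series} is also the exact
condition for totally real manifolds, and more generally for CR
manifolds of given dimension and rank.

\begin{theorem}
  \label{thm:polar}
  Let $1\le r<n$ and assume \eqref{eq:series}. Then the following sets
  are pluripolar.
  \begin{enumerate}
  \item The image of any $\CM$ map from an open subset of $\bbR^r$ to
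    $\bbC^n$.
  \item Any CR submanifold of $\bbC^n$ of class $\CM$ and rank $r$.
  \end{enumerate}
\end{theorem}

\begin{theorem}
  \label{thm:nonpolar}
  Let $1\le r<n$ and $r\le m\le 2r-1$. If the series in
  \eqref{eq:series} converges, then $\bbC^n$ contains a compact
  non-pluripolar CR submanifold of class $\CM$, dimension $m$ and rank
  $r$. For $m=r$ it is a totally real graph over a torus.
\end{theorem}

We also obtain the sharp form of Eroshkin's estimate. For a compact
subset $X$ of a bounded domain $D\subset\bbC^n$, let $A_X^D\subset C(X)$
consist of the restrictions of holomorphic functions bounded by $1$ on
$D$. Let $\entropy(A_X^D)$ be the logarithm of the least number of sets
of diameter at most $2\ve$ that cover $A_X^D$. The \emph{Kolmogorov
dimension} is
\[
\kdim X=\limsup_{\ve\to0}\frac{\log\entropy(A_X^D)}{\log\log(1/\ve)}-1\;.
\]
It does not depend on $D$ and is at most $n$ \cite[Section 4]{Eroshkin}.
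For the entropy of non-pluripolar sets see \cite{Finski} and the
references there.

\begin{theorem}
  \label{thm:entropy}
  Let $1\le r<n$ and $s\ge1$. Let $X$ be a compact subset of a $G^s$
  submanifold of $\bbC^n$ which either has dimension $r$ or is CR of rank
  $r$. Then
  \begin{equation}
    \label{eq:entropy}
    \entropy(A_X^D)=O\left(\log^{rs+1}(1/\ve)\right)\;,
  \end{equation}
  and so $\kdim X\le\min(rs,n)$. For each $m$ with $r\le m\le 2r-1$,
  equality holds for some compact CR manifold $X$ of class $G^s$,
  dimension $m$ and rank $r$. If $rs<n$, then for this $X$ the $O$ in
  \eqref{eq:entropy} cannot be replaced by $o$.
\end{theorem}

\begin{remark}
  Sharpness of the bound $ms$ and an extension to CR manifolds were
  announced without proof in \cite{Eroshkin}. When $rs=n$, Theorems
  \ref{thm:polar} and \ref{thm:entropy} give pluripolar manifolds of
  Kolmogorov dimension $n$. So the endpoint cannot be reached by
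  estimating that dimension.
\end{remark}

To prove pluripolarity we surround the manifold by a decreasing sequence
of tubes. Each step lowers the logarithm of the transfinite diameter, and
the decrements add up to a series comparable with \eqref{eq:series}. A
single step combines the local Taylor approximation of \cite{Eroshkin},
vanishing on a grid as in \cite{CLP,II}, and the interpolation
determinants of transcendence theory \cite{Waldschmidt}. A related
summation over scales occurs in D.~Labutin's work on Hausdorff measures
\cite{Labutin}. For the examples, we regard a Vandermonde determinant as
an integer polynomial in the coefficients of a power series, and we find
a large term of it by reduction modulo $2$.

Section \ref{sec:classes} collects the facts we need about the classes
$\CM$. Section \ref{sec:diameter} contains the estimate for one step.
Pluripolarity is proved in Section \ref{sec:polar} and the examples are
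constructed in Section \ref{sec:nonpolar}. Theorem \ref{thm:entropy} is
proved in Section \ref{sec:kdim}.

\section{Denjoy--Carleman Classes}
\label{sec:classes}

For a positive sequence $\mathcal M=(M_k)_{k\ge0}$ with $M_0=1$ put
\[
\mu_k=M_k/M_{k-1}\;,\qquad \lambda_k=\mu_k/k\;,\qquad\lambda_0=1\;.
\]
We call $\mathcal M$ a \emph{weight sequence} if $(\lambda_k)_{k\ge0}$ is
nondecreasing and $\lambda_k\le C^k$ for some $C$. For $G^s$ we have
$\lambda_k=k^{s-1}$. A smooth function $f$ on an open set
$U\subset\bbR^m$ is of class $\CM$ if on each compact set
$|\partial^\alpha f|\le C^{|\alpha|+1}M_{|\alpha|}$ for some $C$ and all
$\alpha$.

This class is an algebra containing the real-analytic functions. It is
closed under differentiation, composition and division by non-vanishing
functions, and it satisfies the Implicit Function Theorem
\cite{Komatsu,BM}. A submanifold is of class $\CM$ if it has local
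parametrizations of class $\CM$. Below, $C$ denotes constants that may
change from line to line, and $1_a$ is the $a$-th unit multi-index.

\begin{lemma}
  \label{lem:scales}
  Let $0<\theta<1$, $c>0$, and $\sum\mu_k^{-\theta}=\infty$. Then there
  are integers $k_j\ge3$ and numbers $0<\delta_j\le c/\lambda_{k_j}$ such
  that
  \[
  k_{j+1}\ge4k_j\;,\qquad\delta_{j+1}\le\delta_j/4\;,\qquad
  \sum_j k_j^{1-\theta}\delta_j^{\theta}=\infty\;.
  \]
\end{lemma}
\begin{proof}
  For $i\ge1$ let $a_i=\min(1,4^i\mu_{4^i}^{-\theta})$. By Cauchy
  condensation $\sum a_i=\infty$. Put $q=2^{\theta-1}<1$ and
  $\delta(i)=c\,(a_iq^{2i})^{1/\theta}$. Then
  $\delta(i)\le c/\lambda_{4^i}$ and
  $4^{i(1-\theta)}\delta(i)^\theta=c^\theta a_i$.

  Call $i$ good if $a_lq^l\le a_iq^i$ for all $l\ge i$. Since
  $a_lq^l\to0$, for every $i$ there is a good $l\ge i$ with
  $a_i\le q^{l-i}a_l$. Hence the sum of $a_l$ over the good indices
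  diverges. If $i$ is good and $l>i$, then
  $\delta(l)^\theta\le q^{l-i}\delta(i)^\theta$. Choose an integer $b$
  with $q^b\le4^{-\theta}$. Keep only the good indices in one residue
  class modulo $b$, chosen so that the sum still diverges. The
  corresponding pairs $(4^i,\delta(i))$ have the required properties.
\end{proof}

Let $\chi:U\to\bbC^m$ be a $\CM$ map with invertible Jacobian matrix. Let
$X_1,\dots,X_m$ be the complex vector fields dual to
$d\chi_1,\dots,d\chi_m$. They commute, they have $\CM$ coefficients, and
$df=\sum X_af\,d\chi_a$ for every smooth $f$.

\begin{lemma}
  \label{lem:derivatives}
  If $f$ is of class $\CM$, then on each compact subset of $U$
  \[
  |X^\gamma f|\le\gamma!\,C^{|\gamma|+1}\lambda_{|\gamma|}^{|\gamma|}
  \qquad\text{for all $\gamma$.}
  \]
\end{lemma}
\begin{proof}
  Let $k=|\gamma|\ge1$. The value $X^\gamma f(x)$ does not change if we
  replace $f$ and $\chi$ by their Taylor polynomials $\tilde f$,
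  $\tilde\chi$ of degree $k$ at $x$. So it equals
  $\partial^\gamma(\tilde f\circ\tilde\chi^{-1})(\chi(x))$.

  For $1\le l\le k$ we have $M_l/l!\le\lambda_1\lambda_k^{l-1}$. Hence
  there is $c>0$, independent of $k$ and $x$, such that on the complex
  ball of radius $c/\lambda_k$ about $x$ we have $|\tilde f|\le C$ and
  $\|D\chi(x)^{-1}D\tilde\chi-\mathrm{Id}\|\le1/2$. Therefore
  $\tilde f\circ\tilde\chi^{-1}$ is holomorphic and bounded by $C$ on a
  polydisk of radius $1/(C\lambda_k)$ about $\chi(x)$. Cauchy's
  inequalities give the result.
\end{proof}

For $x\in U$ and $k\ge1$ define the holomorphic polynomial
\[
T^k_x(z)=\sum_{|\gamma|<k}X^\gamma f(x)\frac{(z-\chi(x))^\gamma}{\gamma!}\;.
\]
When we differentiate with respect to $x$, the sum telescopes:
\[
d_xT^k_x(z)=\sum_{a}\sum_{|\gamma|=k-1}X^{\gamma+1_a}f(x)
\frac{(z-\chi(x))^\gamma}{\gamma!}\,d\chi_a\;.
\]
By Lemma \ref{lem:derivatives}, for $x$ in a compact set,
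\begin{equation}
  \label{eq:dT}
  |d_xT^k_x(z)|\le(C\lambda_k)^k|z-\chi(x)|^{k-1}\;.
\end{equation}
Integrating along the segment from $x$ to a nearby point $y$, we get
\begin{equation}
  \label{eq:taylor}
  |f(y)-T^k_x(\chi(y))|\le(C\lambda_k|y-x|)^k\;.
\end{equation}

Now let $f:U\to\bbC^n$ parametrize a submanifold $S$. The rank of $S$ at
$f(x)$ is the complex rank of the Jacobian matrix of $f$ at $x$. Suppose
that it equals $r$ at $x_0$. Choose $r$ components
$\zeta=(\zeta_1,\dots,\zeta_r)$ of $f$ whose differentials at $x_0$ are
independent over $\bbC$. Complete them by $m-r$ coordinates of $\bbR^m$
to a map $\chi$ as above, shrinking $U$ if necessary. We call this an
\emph{adapted chart}.

At $x_0$ the differential $df$ is a linear combination of the
$d\zeta_a$, so $\zeta$ is an immersion there. After shrinking $U$ again
we have the following properties.
\begin{enumerate}
\item The map $\zeta$ embeds $U$ onto a generic submanifold
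  $\Sigma\subset\bbC^r$. In particular $m\le2r$.
\item The rank at $f(x)$ equals $r$ if and only if $X_bf(x)=0$ for all
  $b>r$.
\item If $X_bf$ vanishes to infinite order at $x$ for all $b>r$, then
  $T^k_x$ depends only on $z_1,\dots,z_r$.
\end{enumerate}

\section{The notion of transfinite diameter}
\label{sec:diameter}

Let $d=d_N=\binom{N+n}{n}$ be the dimension of the space of polynomials
of degree at most $N$ on $\bbC^n$. For a compact set $X\subset\bbC^n$ put
\[
V_N(X)=\max_{x_1,\dots,x_d\in X}
\left|\det\left(x_b^\alpha\right)_{|\alpha|\le N,\;1\le b\le d}\right|\;,
\qquad
\tau(X)=\lim_{N\to\infty}\frac{\log V_N(X)}{Nd_N}\;.
\]
The limit exists in $[-\infty,\infty)$ by V.~P.~Zaharjuta's theorem
\cite{Zaharjuta}, and $\exp(\frac{n+1}{n}\tau(X))$ is the
\emph{transfinite diameter} of $X$. N.~Levenberg and B.~A.~Taylor
\cite{LT} proved that $X$ is pluripolar if and only if $\tau(X)=-\infty$.

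We use the sup-norm on $\bbC^n$ and write $B(\rho)$ for the closed
polydisk of radius $\rho$ about $0$. Let $\Delta$ be the open unit
polydisk in $\bbC^r$, and let $\Delta'=e^{-1}\overline\Delta$. For
$k\ge3$ let $Z_k\subset\Delta'$ be the set of the $k^r$ points $t$ with
$t_1^k=\dots=t_r^k=e^{-k}$. The next lemma is a simple case of the
Schwarz lemma for Cartesian products (cf.\ \cite[Chapter
4]{Waldschmidt}).

\begin{lemma}
  \label{lem:schwarz}
  Let $u$ be holomorphic on $\Delta$, with $|u|\le1$, and suppose that it
  vanishes to order at least $\nu$ at every point of $Z_k$. Then
  $|u|\le2^re^{-k\nu/2}$ on $\Delta'$.
\end{lemma}
\begin{proof}
  Write $u(t)=\sum t^\gamma u_\gamma(t_1^k,\dots,t_r^k)$, where
  $0\le\gamma_a<k$. Each summand is an average of the functions
  $\omega^{-\gamma}u(\omega_1t_1,\dots,\omega_rt_r)$ over the $k$-th
  roots of unity $\omega_a$. So $|u_\gamma|\le1$ on $\Delta$ by the
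  maximum principle, and $u_\gamma$ vanishes to order at least $\nu$ at
  $(e^{-k},\dots,e^{-k})$. By the Schwarz lemma
  $|u_\gamma|\le(4e^{-k})^\nu\le e^{-k\nu/2}$ on
  $e^{-k}\overline\Delta$. Finally, $\sum_\gamma e^{-|\gamma|}\le2^r$.
\end{proof}

\begin{proposition}
  \label{prop:step}
  Let $k\ge3$ and $\rho>0$. Let $\psi_1,\dots,\psi_A:\Delta\to\bbC^n$ be
  holomorphic maps, and let $Y$, $Y'$ be compact sets such that
  \[
  \bigcup_i\psi_i(\Delta)+B(\rho)\subset Y\;,\qquad
  Y'\subset\bigcup_i\psi_i(\Delta')+B(e^{-k}\rho)\;.
  \]
  Then
  \[
  \tau(Y')\le\tau(Y)-c_n\left(k^{n-r}/A\right)^{1/n}\;,
  \]
  where $c_n>0$ depends only on $n$.
\end{proposition}
\begin{proof}
  For large $N$ let $\nu$ be the integer part of
  $\frac12(d/(2Ak^r))^{1/n}$. Let $L$ be the space of polynomials of
  degree at most $N$ that vanish to order at least $2\nu$ on
  $\bigcup\psi_i(Z_k)$. Its codimension is at most
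  $Ak^r(2\nu)^n\le d/2$.

  Let $P\in L$ with $\|P\|_Y\le1$. For $t\in\Delta$ and $w\in B(\rho)$
  expand
  \[
  P(\psi_i(t)+w)=\sum_\beta u_\beta(t)(w/\rho)^\beta\;.
  \]
  By Cauchy's inequalities $|u_\beta|\le1$. The function $u_\beta$ is a
  constant multiple of $(\partial^\beta P)\circ\psi_i$, so Lemma
  \ref{lem:schwarz} applies to it when $|\beta|\le\nu$. Hence
  \[
  \|P\|_{Y'}\le2^re^{-k\nu/2}\sum_{|\beta|\le\nu}e^{-k|\beta|}
  +\sum_{|\beta|>\nu}e^{-k|\beta|}\le\epsilon:=2^{r+n+1}e^{-k\nu/2}\;.
  \]
  For large $N$ we have $\epsilon<1$.

  The set $Y$ has interior points, so $V_N(Y)>0$. Let
  $\ell_1,\dots,\ell_d$ be the Lagrange polynomials of a system of points
  realizing $V_N(Y)$. Then $\|\ell_a\|_Y\le1$. For
  $x_1,\dots,x_d\in Y'$,
  \[
  |\det(x_b^\alpha)|=V_N(Y)\,|\det(\ell_a(x_b))|\;.
  \]
  Since $Y'\subset Y$, the operator
  $\xi\mapsto(\sum_a\xi_a\ell_a(x_b))_b$ on Euclidean $\bbC^d$ has norm
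  at most $d$. On the subspace $\{\xi:\sum\xi_a\ell_a\in L\}$, which has
  dimension at least $d/2$, its norm is at most $d\epsilon$. Hadamard's
  inequality gives
  \[
  V_N(Y')\le d^d\epsilon^{d/2}V_N(Y)\;.
  \]
  Take logarithms, divide by $Nd$, and use $d\sim N^n/n!$.
\end{proof}

\section{Pluripolar Manifolds}
\label{sec:polar}

A countable union of pluripolar sets is pluripolar, so Theorem
\ref{thm:polar} is a local statement. We treat its two parts together.
In part (1) let $\chi=\zeta$ be the inclusion $U\subset\bbR^r\subset\bbC^r$
and let $\Sigma=U$. In part (2) take an adapted chart. In both cases we
identify $U$ with the generic submanifold $\Sigma\subset\bbC^r$, and all
$T^k_x$ are polynomials on $\bbC^r$. We work near a point of $\Sigma$,
which we may take to be $0$.

Near $0$ write $\Sigma=\{\varrho=0\}$, where $\varrho$ is smooth with
values in $\bbR^\ell$ and $\partial\varrho(z):\bbC^r\to\bbC^\ell$ is
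surjective. Let $\pi$ be a smooth retraction onto $\Sigma$, so that
$|z-\pi(z)|\le C|\varrho(z)|$. Fix $\eta>0$ so small that all this holds
for $|z|\le3\eta$. For $0<\delta\le\min(1,\eta^2)$ put
\[
W_\delta=\{z:|z|\le\eta+\sqrt\delta,\ |\varrho(z)|\le\delta\}\;,\qquad
E_k(z)=T^k_{\pi(z)}(z)\;.
\]
The map $E_k$ agrees with $f$ on $\Sigma$. It is an almost holomorphic
extension of the kind used by E.~M.~Dyn'kin \cite{Dynkin}.

\begin{lemma}
  \label{lem:charts}
  There are constants $c,C>0$ such that for $k\ge3$ and
  $0<\delta\le c/\lambda_k$ the following holds.
  \begin{enumerate}
  \item $|E_k-E_l|\le(C\lambda_k\delta)^l\le e^{-3l}$ on $W_\delta$ for
    $1\le l\le k$.
  \item There are $A\le C\delta^{-r}$ holomorphic maps
    $\psi_i:\Delta\to\bbC^n$ such that
    \[
    \psi_i(\Delta)\subset E_k(W_\delta)+B(e^{-3k})\;,\qquad
    E_k(W_{\delta/4})\subset\bigcup_i\psi_i(\Delta')+B(e^{-3k})\;.
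    \]
  \end{enumerate}
\end{lemma}
\begin{proof}
  By Lemma \ref{lem:derivatives},
  $|E_k-E_l|\le\sum_{l\le j<k}(C\lambda_k\delta)^j$ on $W_\delta$. This
  gives (1) when $c$ is small.

  For (2) we first cover $W_{\delta/4}$ by polydisks. For $z\in W_\delta$
  consider the Hermitian norm
  \[
  \|v\|_z^2=\delta^{-1}|v|^2+\delta^{-2}|\partial\varrho(z)v|^2\;,
  \]
  and let $O(z,a)=\{z+v:\|v\|_z\le a\}$. We use three facts, with
  constants independent of $\delta$.

  First, $|\varrho(z+v)-\varrho(z)|\le2|\partial\varrho(z)v|+C|v|^2$. So
  there is $a\in(0,1)$ such that $O(z,a)\subset W_\delta$ for all
  $z\in W_{\delta/4}$. Second, $\|\cdot\|_{z'}\le C\|\cdot\|_z$ if
  $|z-z'|\le2\sqrt\delta$, because $\partial\varrho$ is Lipschitz. Third,
  the volume of $O(z,1)$ is comparable to
  $\delta^{r-\ell}\delta^{2\ell}$, while that of $W_\delta$ is at most
  $C\delta^\ell$.

  Fix a small $a'<a$. Take a maximal family of disjoint sets $O(z_i,a')$
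  with $z_i\in W_{\delta/4}$. It has $A\le C\delta^{-r}$ members, and the
  sets $O(z_i,Ca')$ cover $W_{\delta/4}$. Let $v_{i1},\dots,v_{ir}$ be an
  orthonormal basis for $\|\cdot\|_{z_i}$, and put
  \[
  \phi_i(t)=z_i+\frac{a}{2\sqrt r}\sum_{j=1}^r t_jv_{ij}\;.
  \]
  Then $\phi_i(2\overline\Delta)\subset W_\delta$. If $a'$ is small
  enough, the sets $\phi_i(\Delta')$ cover $W_{\delta/4}$.

  The polynomial $T^k_x(z)$ is holomorphic in $z$. So by \eqref{eq:dT}
  and the bound $\lambda_k\le C^k$, the maps $u_i=E_k\circ\phi_i$ satisfy
  \[
  |\bar\partial u_i|\le(C\lambda_k)^k\delta^{k-1}\le C^kc^{k-1}
  \qquad\text{on $2\overline\Delta$.}
  \]
  Let $\psi_i$ be the Cauchy integral of $u_i$ over the torus
  $|t_1|=\dots=|t_r|=2$. The Cauchy--Pompeiu formula, applied in one
  variable at a time, gives $|u_i-\psi_i|\le C\sup|\bar\partial u_i|$ on
  $\Delta$. For small $c$ this is at most $e^{-3k}$, and (2) follows.
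\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polar}]
  Apply Lemma \ref{lem:scales} with $\theta=r/n$ and with the constant
  $c$ of Lemma \ref{lem:charts}. Define the compact sets
  \[
  Y_j=E_{k_j}(W_{\delta_j})+B(2e^{-k_j})\;.
  \]
  Each of them contains $X=f(\Sigma\cap\{|z|\le\eta\})$.

  Fix $j$, put $k=k_j$ and $\delta=\delta_j$, and take the maps $\psi_i$
  of Lemma \ref{lem:charts}. Then $\psi_i(\Delta)+B(e^{-k})\subset Y_j$.
  By part (1) of that lemma at level $j+1$, and then part (2) at level
  $j$,
  \[
  Y_{j+1}\subset E_k(W_{\delta/4})+B(e^{-3k}+2e^{-4k})
  \subset\bigcup_i\psi_i(\Delta')+B(e^{-2k})\;.
  \]
  Proposition \ref{prop:step} with $\rho=e^{-k}$ now gives
  \[
  \tau(Y_{j+1})\le\tau(Y_j)-C^{-1}k_j^{1-\theta}\delta_j^\theta\;,
  \]
  with $C$ independent of $j$. Hence $\tau(Y_j)\to-\infty$. So
  $\tau(X)=-\infty$, and $X$ is pluripolar.
\end{proof}

We now allow the rank to vary.

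\begin{proposition}
  \label{prop:bedford}
  Let $n\ge2$ and $\sum\mu_k^{-(n-1)/n}=\infty$. Then every nowhere
  generic submanifold $S\subset\bbC^n$ of class $\CM$ is pluripolar.
\end{proposition}
\begin{proof}
  We use induction on $m=\dim S$, the case $m=0$ being trivial. The
  points of rank $n-1$ form an open subset of $S$, which is pluripolar by
  Theorem \ref{thm:polar}. So let $1\le r\le n-2$. The points of rank $r$
  are covered by countably many adapted charts. In such a chart they form
  the common zero set of the $\CM$ maps $X_bf$, $b>r$.

  Suppose that at a point of this set some $X_bf$ vanishes to finite
  order. Then the point lies on a hypersurface $\{\phi=0,\ d\phi\ne0\}$,
  where $\phi$ is the real or imaginary part of a partial derivative of a
  component of $X_bf$. There are countably many such hypersurfaces. Their
  images are nowhere generic $\CM$ manifolds of dimension $m-1$, so they
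  are pluripolar by induction.

  It remains to show that $f(K)$ is pluripolar when $K$ is a compact set
  on which all $X_bf$, $b>r$, vanish to infinite order. Let
  $\delta=c/\lambda_k$, with $c$ small and independent of $k$. Since
  $m\le2r$, we can cover $K$ by $A\le C\lambda_k^{2r}$ balls of radius
  $\delta$ with centers $x_i\in K$. The $T^k_{x_i}$ are polynomials on
  $\bbC^r$. Put
  \[
  \psi_i(t)=T^k_{x_i}(\zeta(x_i)+eC_0\delta t)\;,
  \]
  where $C_0$ is a Lipschitz constant for $\zeta$ near $K$.

  By Lemma \ref{lem:derivatives}, all the sets $\psi_i(\Delta)+B(1)$ lie
  in a closed polydisk $Y$ independent of $k$. By \eqref{eq:taylor},
  $f(K)\subset\bigcup\psi_i(\Delta')+B(e^{-k})$. Proposition
  \ref{prop:step} with $\rho=1$ and the inequality $r\le n-2$ give
  \[
  \tau(f(K))\le\tau(Y)-C^{-1}\left(k^{n-r}\lambda_k^{-2r}\right)^{1/n}
  \le\tau(Y)-C^{-1}\left(k\lambda_k^{2-n}\right)^{2/n}\;.
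  \]
  The sequence $k\lambda_k^{2-n}$ is unbounded. Otherwise
  $\mu_k\ge C^{-1}k^{(n-1)/(n-2)}$, and our series would converge because
  $(n-1)^2>n(n-2)$. Hence $\tau(f(K))=-\infty$.
\end{proof}

\section{Non-pluripolar Manifolds}
\label{sec:nonpolar}

Fix $1\le r<n$ and $r\le m\le2r-1$. Put $p=m-r+1$ and $q=n-r$. Let
$G\subset\bbC^r$ be the product of the unit ball of $\bbC^p$ and the unit
polydisk of $\bbC^{r-p}$. Its Shilov boundary
$\Sigma=S^{2p-1}\times(S^1)^{r-p}$ is a generic real-analytic manifold of
dimension $m$. For $F=(F',F'')\in\bbN^p\times\bbN^{r-p}$ put
\[
h(F)=\log\max_\Sigma|z^F|=\frac12\sum_{a=1}^pF_a\log\frac{F_a}{|F'|}\;,
\]
where terms with $F_a=0$ are omitted. For $t\ge1$ and $J\ge1$ let
\[
\Omega(t)=(r+1)\log t+\sum_{k\ge1}\log^+\frac{t}{\mu_k}\;,\qquad
Q_J=2^J\sum_{v=1}^J2^{-v}\,\Omega(2^{nv/r})\;.
\]
Note that $Q_J\ge2^{J-1}$. Define $g=(g_1,\dots,g_q)$ by
\begin{equation}
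  \label{eq:g}
  g_l(z)=\sum_{F\ne0}c_{l,F}z^F\;,\qquad
  |c_{l,F}|=e^{-h(F)-\Omega(|F|)}\;,
\end{equation}
where the arguments of the $c_{l,F}$ are independent and uniformly
distributed. Let $\Gamma=\{(z,g(z)):z\in\Sigma\}$.

Since $\kappa^ke^{-\Omega(\kappa)}\le\kappa^{-r-1}M_k$, the homogeneous
part of $g_l$ of degree $\kappa$ is bounded on $\overline G$ by
$C\kappa^{-2-k}M_k$ for every $k$. Cauchy's inequality on
$(1+1/\kappa)\overline G$ shows that a partial derivative increases the
sup-norm on $\overline G$ of a homogeneous polynomial of degree at most
$\kappa$ by a factor of at most $e\kappa$. Thus
$|\partial^\alpha g|\le Ce^{|\alpha|}M_{|\alpha|}$ on $\overline G$.

It follows that $\Gamma$ is a compact manifold of class $\CM$ and
dimension $m$. On $\Sigma$ the differential $dg$ is a linear combination
of $dz_1,\dots,dz_r$, so $\Gamma$ is CR of rank $r$.

\begin{proposition}
  \label{prop:lower}
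  Almost surely there is a constant $C$ such that
  \[
  \log V_N(\Gamma)\ge-Cd_NQ_J\;,\qquad N=2^J-1\;,
  \]
  for infinitely many $J$.
\end{proposition}

In the next two lemmas the $c_{l,F}$ are indeterminates. For
$z_1,\dots,z_d\in\bbC^r$ consider the formal series
\[
\Theta=\det\left(z_b^\beta g(z_b)^\gamma\right)_{|\beta|+|\gamma|\le N,\;1\le b\le d}
=\sum_{\bF}D_{\bF}(c)\,z_1^{F_1}\cdots z_d^{F_d}\;,
\]
where $\bF=(F_1,\dots,F_d)$ runs over $d$-tuples of multi-indices. The
coefficient $D_{\bF}$ is the determinant formed by the coefficients of
$z^{F_1},\dots,z^{F_d}$ in the series $z^\beta g^\gamma$. It is a
polynomial with \emph{integer} coefficients in finitely many $c_{l,F}$.
Define the \emph{cost} of a monomial $c^\nu=\prod c_{l,F}^{\nu_{l,F}}$ to
be
\[
w(\nu)=\sum\nu_{l,F}\,\Omega(|F|)\;.
\]

\begin{lemma}
  \label{lem:modtwo}
  Let $J$ be a multiple of $r$ and $N=2^J-1$. Then some $D_{\bF}$
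  contains a monomial of cost at most $Cd_NQ_J$, where $C$ depends only
  on $n$.
\end{lemma}
\begin{proof}
  Put $I=nJ/r$. Consider the square matrix of size $2^{nJ}$ formed by the
  coefficients of $z^F$ in $z^\beta g^\gamma$. Its rows are indexed by
  the $(\beta,\gamma)$ with all entries less than $2^J$, and its columns
  by the $F$ with all entries less than $2^I$. Let $D$ be its
  determinant.

  By Laplace expansion along the rows with $|\beta|+|\gamma|\le N$, every
  monomial of $D$ is divisible by a monomial of some $D_{\bF}$. Also
  $2^{nJ}\le n!\,d_N$. So it suffices to find a monomial of $D$ of cost
  at most $q2^{nJ-1}Q_J$.

  To do so we reduce modulo $2$ and set $c_{l,F}=0$ unless $F=2^i1_a$ for
  some $i$ and $a$. We write $c_{l,a,i}$ for the remaining variables, and
  we work in the ring
  \[
  R=\mathbb F_2[c][z_1,\dots,z_r]/(z_1^{2^I},\dots,z_r^{2^I})\;.
  \]
  The monomial basis of $R$ consists of the square-free products of the
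  $nJ$ elements $y_{a,i}=z_a^{2^i}$, $0\le i<I$. The rows
  $z^\beta g^\gamma$ are the square-free products of the $nJ$ elements
  \[
  z_a^{2^j}=y_{a,j}\;,\qquad
  g_l^{2^j}=\sum_{a=1}^r\sum_{j\le i<I}c_{l,a,i-j}^{2^j}\,y_{a,i}
  \qquad(0\le j<J)\;.
  \]
  These are linear forms in the $y_{a,i}$. Let $\Lambda$ be their matrix.

  Expand a product of $u$ of these forms. A term with a repeated factor
  is either zero or a multiple of a basis element of degree less than $u$
  in $y$, since $y_{a,i}^2$ is $y_{a,i+1}$ or $0$. The coefficients of
  the other terms are permanents of $u\times u$ submatrices of $\Lambda$,
  which in characteristic $2$ are minors. Our matrix is therefore block
  triangular, and its diagonal blocks are the exterior powers of
  $\Lambda$. Hence
  \begin{equation}
    \label{eq:power}
    D\equiv\prod_{u=1}^{nJ}(\det\Lambda)^{\binom{nJ-1}{u-1}}
    =(\det\Lambda)^{2^{nJ-1}}\pmod 2\;.
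  \end{equation}

  The rows $z_a^{2^j}$ of $\Lambda$ are unit vectors. Removing them, we
  get a determinant of Moore type \cite{Moore}:
  \[
  \det\Lambda=\det\left(c_{l,a,i-j}^{2^j}\right)\;,
  \]
  with rows $(l,j)$, $0\le j<J$, and columns $(a,i)$, $J\le i<I$. Each
  bijection from the rows to the columns contributes a monomial. In it,
  the exponent of $c_{l,a,i}$ is the sum of $2^j$ over those $j$ for
  which $(l,j)$ is sent to $(a,i+j)$. By uniqueness of binary expansions,
  different bijections give different monomials, so no cancellation
  occurs. Since squaring is additive, \eqref{eq:power} shows that the
  $2^{nJ-1}$-th power of each of these monomials occurs in $D$.

  List the rows by decreasing $j$ and the columns by increasing $i$, and
  match them in this order. The row $(l,J-v)$ is among the first $qv$
  rows. So its column $(a,i)$ has $i<J+qv/r$, that is, $i-(J-v)<nv/r$.
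  The resulting monomial of $\det\Lambda$ has cost at most
  $q\sum_{v=1}^J2^{J-v}\Omega(2^{nv/r})=qQ_J$.
\end{proof}

For $p=1$ we have $h=0$, and the next lemma is trivial. For $p>1$ it
controls the factors $e^{h(F)}$ by a moment map argument, in the spirit
of G.~Kempf and L.~Ness \cite{KN}.

\begin{lemma}
  \label{lem:balance}
  If some term of $\Theta$ has cost $w_0$, then $\Theta$ contains a term
  $c^\nu z_1^{F_1}\cdots z_d^{F_d}$ with $w(\nu)=w_0$ and
  \[
  \sum_bh(F_b)-\sum\nu_{l,F}\,h(F)\ge-CNd\;,
  \]
  where $C$ depends only on $p$.
\end{lemma}
\begin{proof}
  Divide the multi-indices $F$ into \emph{blocks} according to the values
  of $|F'|$ and $F''$. For a block $\mathcal B$, let $H_{\mathcal B}$ be
  the span of the $z^F$, $F\in\mathcal B$. With the inner product of
  $L^2(\Sigma)$ it is an irreducible unitary representation of $SU(p)$,
  and the monomials form an orthogonal basis. Let $\bar h(F)$ be the
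  average of $h$ over the block of $F$, and let $h_0=h-\bar h$.

  Say that two terms of $\Theta$ have the same \emph{type} if they
  satisfy two conditions. For every $l$ and $\mathcal B$ they have the
  same total degree $\nu_{l,\mathcal B}$ in the variables $c_{l,F}$,
  $F\in\mathcal B$; and for every $b$ their exponents $F_b$ lie in the
  same block $\mathcal B_b$. Terms of the same type have the same cost.
  Let $\Theta_0\ne0$ be the sum of all terms having the type of the given
  term. It is a vector in the finite-dimensional Hilbert space
  \[
  \mathcal H=\bigotimes_{l,\mathcal B}
  \operatorname{Sym}^{\nu_{l,\mathcal B}}(H_{\mathcal B}^*)
  \otimes\bigotimes_bH_{\mathcal B_b}\;,
  \]
  in which distinct monomials are orthogonal.

  The group $SU(p)$ acts with determinant $1$ on the polynomials of
  degree at most $N$ on $\bbC^n$. Therefore
  \[
  \Theta(g\circ u^{-1};uz_1,\dots,uz_d)=\Theta(g;z_1,\dots,z_d)\;,
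  \qquad u\in SU(p)\;.
  \]
  The action preserves types, so $\Theta_0$ is a fixed vector.

  The Lie algebra $\operatorname{End}(H_{\mathcal B})$ acts naturally on
  $\mathcal H$. The linear functional
  $P\mapsto\langle P\cdot\Theta_0,\Theta_0\rangle$ on it is invariant
  under conjugation by $SU(p)$. By Schur's lemma it vanishes on traceless
  operators. Apply this to the operators $z^F\mapsto h_0(F)z^F$ and sum
  over the blocks. We find that an average, with positive weights, of the
  numbers
  \[
  \sum_bh_0(F_b)-\sum\nu_{l,F}\,h_0(F)
  \]
  over the terms of $\Theta_0$ is zero. Choose a term for which this
  number is nonnegative.

  It remains to estimate the same expression with $\bar h$ in place of
  $h_0$. Let $\kappa\ge1$. Choose $\xi$ uniformly in the simplex
  $\xi_1+\dots+\xi_p=1$, $\xi_a\ge0$, and then choose $F'$ with the
  multinomial law of parameters $(\kappa,\xi)$. By Dirichlet's integral,
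  $F'$ is uniformly distributed on $\{|F'|=\kappa\}$. Given $\xi$, the
  variable $x=F_a/\kappa$ has mean $\xi_a$ and variance at most
  $\xi_a/\kappa$. Jensen's inequality and the bound
  $x\log(x/\xi_a)\le x(x-\xi_a)/\xi_a$ give
  \[
  0\le\mathbb E(x\log x\mid\xi)-\xi_a\log\xi_a\le1/\kappa\;.
  \]
  Hence $0\le\bar h(F)+\sigma|F'|\le p/2$ for all $F$, where
  $\sigma=-\frac12\mathbb E\sum\xi_a\log\xi_a\ge0$.

  By homogeneity, every term of $\Theta$ satisfies
  \[
  \sum_b|F_b'|-\sum\nu_{l,F}|F'|=\sum|\beta'|\le Nd\;,\qquad
  \sum\nu_{l,F}=\sum|\gamma|\le Nd\;,
  \]
  where the sums of $|\beta'|$ and $|\gamma|$ run over the rows.
  Therefore
  $\sum\bar h(F_b)-\sum\nu_{l,F}\bar h(F)\ge-(\sigma+p/2)Nd$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
  We recall a standard bound for the Mahler measure. Let
  $D=\sum a_\nu c^\nu$ be a nonzero polynomial with integer coefficients.
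  The mean of $\log|D|$ over the torus $|c_j|=e^{x_j}$ is a convex
  function of $x$. If $\nu$ is a vertex of the Newton polytope, this mean
  equals $\log|a_\nu|+\langle\nu,x\rangle$ on the nonempty open set where
  the term $a_\nu c^\nu$ dominates the sum of the others. So the mean is
  at least $\langle\nu,x\rangle$ for all $x$. This inequality then holds
  for every $\nu$ in the polytope.

  Let $J$ be a multiple of $r$. Take the term given by Lemmas
  \ref{lem:modtwo} and \ref{lem:balance}. Integrate $\Theta$ over the
  product of tori in $\Sigma$ on which the $|z^{F_b}|$ attain their
  maxima. Cauchy's inequality gives
  \[
  V_N(\Gamma)\ge|D_{\bF}(c)|\exp\sum_bh(F_b)\;.
  \]
  By the preceding paragraph and \eqref{eq:g},
  \[
  \mathbb E\log V_N(\Gamma)\ge-w(\nu)-\sum\nu_{l,F}\,h(F)+\sum_bh(F_b)
  \ge-CdQ_J\;.
  \]
  On the other hand, $\Gamma$ lies in a fixed polydisk, so
  $\log V_N(\Gamma)\le C_1dQ_J$ with a non-random $C_1$. The random
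  variables $C_1-(dQ_J)^{-1}\log V_N(\Gamma)$ are thus nonnegative and
  have bounded expectations. By Fatou's lemma their lower limit is almost
  surely finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonpolar}]
  Summing over $v>(r/n)\log_2\mu_k$, we get
  \[
  \sum_{v\ge1}2^{-v}\log^+\frac{2^{nv/r}}{\mu_k}\le C\mu_k^{-r/n}\;.
  \]
  So if the series in \eqref{eq:series} converges, then $Q_J=O(2^J)$. By
  Proposition \ref{prop:lower}, $\tau(\Gamma)>-\infty$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Condition \eqref{eq:series} is sufficient by Theorem \ref{thm:polar}
  (1) when $m<n$, and by Proposition \ref{prop:bedford} when $m\ge n$. It
  is necessary by Theorem \ref{thm:nonpolar}, since $r\le m\le2r-1$ in
  both cases. For $G^s$ the series is $\sum k^{-rs/n}$.
\end{proof}

\begin{example}
  For $p=1$ the proof uses only the frequencies $2^i1_a$, so it applies
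  to lacunary series. Let $s\ge1$ and
  \[
  g(z)=\sum_{i\ge0}\xi_i\exp(-2^{i/s})\,z^{2^i}\;,\qquad|\xi_i|=1\;.
  \]
  This function is of class $G^s$ on the unit circle. If $s\le2$, its
  graph over the circle is pluripolar in $\bbC^2$ for every choice of the
  $\xi_i$. If $s>2$, the argument above with $\Omega(t)=t^{1/s}$ shows
  that the graph is non-pluripolar for almost every choice.
\end{example}

\section{Kolmogorov Dimension}
\label{sec:kdim}

In this section $\lambda_k=k^{s-1}$.

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
  The entropy for a finite union of compact sets is at most the sum of
  their entropies. So for the upper bound we may assume that
  $X\subset f(\Sigma\cap\{|z|\le\eta\})$, in the notation of Section
  \ref{sec:polar}, and that $f(0)\in D$.

  Apply Lemma \ref{lem:charts} with $\delta=c/\lambda_k$. Take $\eta$ and
  $c$ small and $k$ large. By part (1) of the lemma with $l=1$, the set
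  $X$ and all the sets $\psi_i(\Delta)$ lie in a fixed closed ball
  contained in $D$. Holomorphic functions $\varphi$ with $|\varphi|\le1$
  on $D$ are uniformly Lipschitz on that ball. Every point of $X$ is
  within $e^{-3k}$ of some $\psi_i(\Delta')$.

  The Taylor coefficients of $\varphi\circ\psi_i$ are bounded by $1$.
  Record, to within $e^{-k}$, the $k^r$ coefficients whose indices have
  all entries less than $k$. They determine $\varphi\circ\psi_i$ on
  $\Delta'$ to within $Ce^{-k}$. Doing this for all $i$ determines
  $\varphi$ on $X$ to within $Ce^{-k}$. Hence, for $\ve=Ce^{-k}$,
  \[
  \entropy(A_X^D)\le CAk^{r}\cdot k\le Ck^{r(s-1)+r+1}=Ck^{rs+1}\;.
  \]
  This proves \eqref{eq:entropy}.

  For the lower bound let $X=\Gamma$ be a manifold satisfying Proposition
  \ref{prop:lower}. Here $\Omega(t)\le Ct^{1/s}$, so $Q_J\le CR_J$, where
  \[
  R_J=2^{nJ/(rs)}\quad\text{if $rs<n$,}\qquad
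  R_J=J2^J\quad\text{if $rs\ge n$.}
  \]
  Let $D\subset B(\rho)$ with $\rho\ge1$. The polynomials of degree at
  most $N$ with coefficients bounded by $a=d^{-1}\rho^{-N}$ restrict to
  elements of $A_\Gamma^D$. Evaluate them at $d$ points realizing
  $V_N(\Gamma)$. The resulting vectors fill a subset of $\bbC^d$ of
  volume $(\pi a^2)^dV_N(\Gamma)^2$. A set of diameter at most $2\ve$ in
  the sup-norm has volume at most $(4\pi\ve^2)^d$. Therefore
  \[
  \entropy(A_\Gamma^D)\ge2d\log\frac{a}{2\ve}+2\log V_N(\Gamma)\;.
  \]

  Take $N=2^J-1$ and $\ve=\exp(-C_2R_J)$ with $C_2$ large. For infinitely
  many $J$ we get
  \[
  \entropy(A_\Gamma^D)\ge dR_J\ge2^{nJ}R_J/n!\;.
  \]
  If $rs<n$, the right side is a constant multiple of
  $\log^{rs+1}(1/\ve)$. If $rs\ge n$, it is $(\log(1/\ve))^{n+1-o(1)}$.
  In both cases $\kdim\Gamma=\min(rs,n)$.
\end{proof}

\end{document}
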